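\documentclass[a4paper]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the asymptotic normality of the Amorino--Gloter
contrast estimator for ergodic jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorino and Gloter \cite{AG} introduced a contrast for the drift and volatility
parameters of a discretely observed ergodic diffusion with finite jump activity.
They showed that its minimizer is consistent and asymptotically Gaussian, however
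slowly the sampling step tends to zero. We give a short proof of both statements
in which neither the contrast nor the conditional moments that define it are ever
differentiated. It rests on one Lipschitz comparison with the Euler scheme and one
expansion of the contrast, valid on the whole parameter set. Several assumptions of
\cite{AG}, including the postulated development of the conditional variance, turn
out to be unnecessary. We also correct a constant in the limiting covariance.
\end{abstract}

\section{Introduction}

Diffusions with jumps describe quantities, such as asset prices \cite{Merton}, that
move continuously most of the time and abruptly now and then. Since these quantities
are recorded at discrete times, the coefficients have to be recovered from a finite
sample. We consider the estimation of $\theta=(\mu,\sigma)$ in
\begin{equation}\label{eq:model}
dX^\theta_t=b(\mu,X^\theta_t)\,dt+a(\sigma,X^\theta_t)\,dW_t
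+\int_\R\gamma(X^\theta_{t-})\,z\,\tilde\nu(dt,dz),
\end{equation}
where $W$ is a Brownian motion and $\tilde\nu$ a compensated Poisson measure of finite
intensity. The observation times $t_0<\dots<t_n=T_n$ have mesh $\Delta_n\to0$, and
$T_n\to\infty$.

Much of the literature is concerned with how fast $\Delta_n$ must decrease. Without
jumps, Gaussian contrasts were shown to give asymptotically normal estimators when
$n\Delta_n^2\to0$ by Florens-Zmirou \cite{FZ}, when $n\Delta_n^3\to0$ by Yoshida
\cite{Yoshida}, and when $n\Delta_n^l\to0$ for some $l$ by Kessler \cite{Kessler}.
Exact martingale estimating functions need no such restriction; see S{\o}rensen
\cite{Sorensen}.

With jumps, large increments are filtered out. Shimizu and Yoshida \cite{SY} work
under $n\Delta_n^2\to0$, and Gloter, Loukianova and Mai \cite{GLM} relax this
condition for the drift parameter. Amorino and Gloter removed it, first for the drift
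\cite{AG0} and then for both parameters \cite{AG}. Their idea is to insert in the
Gaussian contrast the exact conditional mean $m$ and variance $m_2$ of the
\emph{filtered} transition, which makes the score a martingale.

The proof in \cite{AG}, the only one we know of, goes through the score and the
Hessian of the contrast. It needs the parameter derivatives of the flow of
\eqref{eq:model}, and of $m$ and $m_2$, up to order three. It also uses a second order
development of $m_2$ (Assumption Ad), a series of tightness estimates, and several
results of \cite{AG0}. We replace all this with two observations.

The first is that, over a step of length $h$, parameters should be compared in the
distance
\[
d_h(\theta,\theta')=\sqrt h\,|\mu-\mu'|+|\sigma-\sigma'|.
\]
After rescaling, $m$ and $m_2$ differ from their Euler values by $\sqrt h$ times a
function that is Lipschitz for $d_h$ (Proposition \ref{prop:dev}). This follows from
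Gronwall's lemma, and it accounts for both rates of convergence at once.

The second is that $U_n(\theta)-U_n(\theta_0)$, where $U_n$ is the contrast, is exactly
the sum of a Kullback--Leibler term and a martingale. The condition $\beta>1/4$ imposed
in \cite{AG} on the filter gives the increments of this martingale a bounded moment of
order $p=1/(1-2\beta)>2$. As the parameter has dimension two, this is what Kolmogorov's
chaining requires. We obtain one global expansion of the contrast
(Proposition \ref{prop:exp}), from which each theorem follows in a few lines.

The general tools are classical. Separating the intervals with and without jumps is as
in \cite{SY}. Controlling a contrast through moments of its increments goes back to
Ibragimov and Has'minskii \cite{IH}. The dyadic decomposition and the final completion
of the square are those of the theory of $M$-estimators
\cite[Theorems 5.52 and 5.23]{vdV}. Proving the consistency of $\hat\sigma_n$ before
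that of $\hat\mu_n$ follows \cite{Kessler,AG}. No result of \cite{AG0} or \cite{AG} is
used.

Section \ref{S:model} gives the assumptions, and Section \ref{S:main} the estimator and
the theorems. Section \ref{S:prelim} states the preliminary results, from which the
theorems are deduced in Section \ref{S:proof}. The preliminary results are proved in
the Appendix.

\section{Model, assumptions}\label{S:model}

The parameter lies in a compact set $\Theta=\Pi\times\Sigma\subset\R^2$, and its true
value $\theta_0=(\mu_0,\sigma_0)$ is an interior point. The Poisson measure $\nu$ has
intensity $dt\,F(dz)$. The initial value, $W$ and $\nu$ are independent and generate
the filtration $(\mathcal F_t)$. We write $X=X^{\theta_0}$, $c=a^2$ and
$\la x\ra=1+|x|$. A subscript $0$ on a function of $\theta$ means evaluation at
$\theta_0$. The constant $C$ may change from line to line, but it never depends on
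$\theta$, on $x$, or on the sampling step and size.

\subsection{Assumptions}

We keep the labels of \cite{AG}.

\medskip\noindent
\textbf{A3 (Ergodicity).} \emph{For all $q>0$, $\int|z|^qF(dz)<\infty$ and
$\E|X_0|^q<\infty$. As $|x|\to\infty$, $\limsup b_0(x)/x<0$ and
$|a_0(x)|+|\gamma(x)|=o(|x|)$.}

\smallskip\noindent
\textbf{A4 (Jumps).} \emph{$\lambda:=F(\R)<\infty$.}

\smallskip\noindent
\textbf{A5 (Non-degeneracy).} \emph{$c(\sigma,x)\ge\underline c>0$ on $\Sigma\times\R$.}

\smallskip\noindent
\textbf{A6 (Identifiability).} \emph{$b(\mu,\cdot)\not\equiv b_0$ if $\mu\ne\mu_0$, and
$c(\sigma,\cdot)\not\equiv c_0$ if $\sigma\ne\sigma_0$.}

\smallskip\noindent
\textbf{A7 (Regularity).} \emph{The functions $a$, $b$, $\gamma$ are $\mathcal C^2$,
the parameters ranging over compact intervals that contain $\Sigma$ and $\Pi$. Their
first and second derivatives that involve $x$ are bounded. The others have polynomial
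growth in $x$, uniformly in the parameter.}

\medskip
These conditions follow from those of \cite{AG}, whose A1 is contained in A7. We do not
need their A2 and Ad, the density of $F$, the lower bound on $|\gamma|$, or derivatives
of order three and four. In \cite{AG}, A6 is written with $a$ instead of $c$. By A5 this
is the same when $\Sigma$ is an interval or $a>0$. In general it has to be read for
$c$, because the law of $X$ does not determine the sign of $a$.

Let $(P_t)$ be the semigroup of $X$. The next lemma is of a known type
\cite{Masuda,GLM}; we prove it in Section \ref{A:erg}.

\begin{lemma}\label{lem:erg}
Under A3--A5 and A7, $\sup_t\E|X_t|^q<\infty$ for all $q>0$, and $X$ has a unique
invariant probability $\pi$. This measure has moments of all orders and charges every
non-empty open set. If $f$ is measurable with polynomial growth, there are $C,\kappa>0$
such that $|P_tf(x)-\pi(f)|\le C\la x\ra^Ce^{-\kappa t}$ for all $t$ and $x$.
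\end{lemma}

\noindent
\textbf{A8.} \emph{The diagonal entries of $I=\operatorname{diag}(I_1,I_2)$ are
positive, where}
\[
I_1=\int_\R\Big(\frac{\partial_\mu b(\mu_0,x)}{a(\sigma_0,x)}\Big)^2\pi(dx),\qquad
I_2=2\int_\R\Big(\frac{\partial_\sigma a(\sigma_0,x)}{a(\sigma_0,x)}\Big)^2\pi(dx).
\]

\section{Construction of the estimator and main results}\label{S:main}

\subsection{Construction of the contrast function}

The process $X$ is observed at deterministic times $0=t_0<\dots<t_n=T_n$, which depend
on $n$. Put $h_i=t_{i+1}-t_i$ and $\Delta_n=\max_ih_i$. Sums over $i$ run from $0$ to
$n-1$.

\medskip\noindent
$\mathbf{A_{Step}}$\textbf{.} \emph{$\Delta_n\to0$, $T_n\to\infty$ and
$\Delta_n\le C\min_ih_i$.}

\medskip
In particular, all the $h_i$ are comparable to $T_n/n$. Fix $\beta\in(\frac14,\frac12)$,
$k>0$, and a compactly supported $\mathcal C^1$ function $\varphi$ equal to $1$ on
$[-1,1]$. We allow $\varphi$ to take negative values, as the oscillating filters of
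\cite{AG} do. For the solution of \eqref{eq:model} started at $x$, write
$\Phi=\varphi((X_h^\theta-x)/h^\beta)$ and
\[
m(\theta,h,x)=\frac{\E[X^\theta_h\,\Phi]}{\E[\Phi]},\qquad
m_2(\theta,h,x)=\frac{\E[(X^\theta_h-m(\theta,h,x))^2\,\Phi]}{\E[\Phi]}.
\]

\begin{definition}[\cite{AG}]
With $w_i=\varphi\big((X_{t_{i+1}}-X_{t_i})/h_i^\beta\big)\,
1_{\{|X_{t_i}|\le h_i^{-k}\}}$, the contrast is
\[
U_n(\theta)=\sum_iw_i\Big[\frac{(X_{t_{i+1}}-m(\theta,h_i,X_{t_i}))^2}
{m_2(\theta,h_i,X_{t_i})}+\log\frac{m_2(\theta,h_i,X_{t_i})}{h_i}\Big].
\]
The estimator $\hat\theta_n=(\hat\mu_n,\hat\sigma_n)$ is any measurable minimizer of
$U_n$ on $\Theta$.
\end{definition}

As in \cite{AG}, the exponent $k$ is chosen in accordance with the developments of $m$
and $m_2$. We take $k\in(0,k_0]$, with $k_0$ given by Proposition \ref{prop:dev}. This
serves only to keep the denominators away from zero, so that $U_n$ is well defined and
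continuous for large $n$.

\subsection{Main results}

\begin{theorem}[Consistency]\label{th:cons}
Under A3--A7 and $A_{\rm Step}$, $\hat\theta_n\to\theta_0$ in probability.
\end{theorem}

\begin{theorem}[Asymptotic normality]\label{th:clt}
Under A3--A8 and $A_{\rm Step}$,
\[
\big(\sqrt{T_n}\,(\hat\mu_n-\mu_0),\ \sqrt n\,(\hat\sigma_n-\sigma_0)\big)
\xrightarrow{\ \mathcal L\ }\mathcal N(0,I^{-1}).
\]
\end{theorem}

These are Theorems 1 and 2 of \cite{AG}, with one correction. The limiting variance for
$\sigma$ is $\frac12\,\pi((\partial_\sigma a/a)_0^2)^{-1}$, whereas the statement in the
arXiv version of \cite{AG} has $2$ in place of $\frac12$. That is a misprint: the score
variance and the Hessian computed there give the factor $8/4^2=\frac12$. The value
$\frac12$ also agrees with the efficient variance for continuous diffusions
\cite{Sorensen}.

\section{Preliminary results}\label{S:prelim}

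From now on A3--A7 and $A_{\rm Step}$ are in force, and $n$ is large.

\subsection{Development of $m$ and $m_2$}

\begin{definition}
A family $Y(\theta)=Y(\theta,h,x)$ of random variables, possibly deterministic, with
$h\le1$, belongs to $\cR$ if for every $q\ge1$ there is $C$ such that
\[
\|Y(\theta)\|_q\le C\la x\ra^C,\qquad
\|Y(\theta)-Y(\theta')\|_q\le C\la x\ra^C\,d_h(\theta,\theta')
\]
for all $\theta,\theta'\in\Theta$ and all $(h,x)$ for which it is defined. We write
$Y\approx Y'$ if $Y$, $Y'$ and $(Y-Y')/\sqrt h$ belong to $\cR$.
\end{definition}

For instance $a$, $c$ and $\sqrt h\,b$ belong to $\cR$. We shall use two rules.

\smallskip\noindent
(R1) \emph{The class $\cR$ and the relation $\approx$ are preserved by sums, products,
expectation and evaluation at $\theta_0$.} This follows from H\"older's inequality.

\smallskip\noindent
(R2) \emph{Let $Y\approx Y'$ (componentwise) take values in a convex set on which $G$
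has bounded first and second derivatives. Then $G(Y)\approx G(Y')$.} Indeed, Lipschitz
maps preserve $\cR$, and
$G(Y)-G(Y')=(Y-Y')\cdot\int_0^1\nabla G(Y'+t(Y-Y'))\,dt$.

\smallskip
We rescale the conditional moments by setting $M=(m-x)/\sqrt h$ and $V=m_2/h$.

\begin{proposition}\label{prop:dev}
There are $k_0>0$ and $h_*\in(0,1]$ such that, on the range $h\le h_*$,
$|x|\le h^{-k_0}$, we have $\E[\Phi]\ge1/2$, $V\ge\underline c/2$ and
\[
M\approx\sqrt h\,b(\mu,x),\qquad V\approx c(\sigma,x).
\]
\end{proposition}

For $|x|>h^{-k}$ we redefine $M=\sqrt h\,b$ and $V=c$. This does not change $U_n$, and
the statements on $M$ and $V$ then hold for all $x$.

\subsection{Limit theorems}

In an expression indexed by $i$, functions of $(h,x)$ are evaluated at
$(h_i,X_{t_i})$. Put
\[
\xi_i=\frac{X_{t_{i+1}}-X_{t_i}}{\sqrt{h_i}},\qquad
e_i=(e_{i,1},e_{i,2})=w_i\,\big(\xi_i-M_0,\ (\xi_i-M_0)^2-V_0\big).
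\]
By the Markov property and the definition of $m$ and $m_2$, we have
$\E[e_i\mid\mathcal F_{t_i}]=0$. This is the property for which the contrast was
designed in \cite{AG}.

We call $f(\theta,x)$ \emph{regular} if it is measurable, $|f(\theta,x)|\le C\la x\ra^C$
and $|f(\theta,x)-f(\theta',x)|\le C\la x\ra^C|\theta-\theta'|$.

\begin{proposition}\label{prop:lim}
\begin{enumerate}
\item Let $f$ be regular, and let $\rho_i=1/n$ or $\rho_i=h_i/T_n$. Then
\[
\sup_\Theta\Big|\sum_i\rho_iw_if(\theta,X_{t_i})-\pi(f(\theta,\cdot))\Big|
\xrightarrow{\ \PP\ }0 .
\]
\item Let $D\subset\R^2$ be bounded, and let $g_i:D\times\R\to\R^2$ be measurable with
$|g_i(v,x)-g_i(v',x)|\le A\la x\ra^\alpha|v-v'|$. Then, with $C_\alpha$ independent of
$n$, $A$ and $D$,
\[
\E\sup_{v,v'\in D}\Big|\sum_ie_i\cdot\big(g_i(v,X_{t_i})-g_i(v',X_{t_i})\big)\Big|
\le C_\alpha\,A\sqrt n\,\operatorname{diam}D .
\]
\item If $f_1,f_2$ are measurable functions of $x$ with polynomial growth, then
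\[
\Big(\frac1{\sqrt{T_n}}\sum_i\sqrt{h_i}\,f_1e_{i,1},\ \frac1{\sqrt n}\sum_if_2e_{i,2}\Big)
\xrightarrow{\ \mathcal L\ }
\mathcal N\Big(0,\operatorname{diag}\big(\pi(f_1^2c_0),\,2\pi(f_2^2c_0^2)\big)\Big).
\]
\end{enumerate}
\end{proposition}

\section{Proof of main results}\label{S:proof}

\subsection{Expansion of the contrast}

To each $\theta\in\Theta$ we associate
$u=u(\theta)=(\sqrt{T_n}(\mu-\mu_0),\sqrt n(\sigma-\sigma_0))$.

\begin{proposition}\label{prop:exp}
For all $\theta\in\Theta$,
\begin{equation}\label{eq:exp}
U_n(\theta)-U_n(\theta_0)=u_1^2J_{n,1}(\theta)-2u_1S_{n,1}(\theta)
+u_2^2J_{n,2}(\sigma)-2u_2S_{n,2}(\sigma)+R_n(\theta),
\end{equation}
where the following holds, all $o_\PP$ and $O_\PP$ being uniform on $\Theta$.
\begin{enumerate}
\item $J_{n,j}=J_j+o_\PP(1)$, with $J_j$ deterministic, continuous and equal to $I_j$ at
$\theta_0$. Moreover $J_1(\theta)>0$ if $\mu\ne\mu_0$, and $J_2(\sigma)>0$ if
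$\sigma\ne\sigma_0$.
\item The vector $S_n=(S_{n,1},S_{n,2})$ satisfies $S_n(\theta_0)\to\mathcal N(0,I)$ in
law, and $\E\sup_{|\theta-\theta_0|\le\delta}|S_n(\theta)-S_n(\theta_0)|\le C\delta$ for
all $\delta>0$. In particular $S_n=O_\PP(1)$.
\item $R_n(\theta)=o_\PP(1)\,(1+|u|^2)$.
\item $|R_n(\mu,\sigma)-R_n(\mu_0,\sigma)|\le T_n\big(o_\PP(1)+O_\PP(1)|\sigma-\sigma_0|\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An exact identity.} For $v,v'>0$,
\[
\frac{v'}v-1+\log\frac v{v'}=\int_{v'}^v\frac{s-v'}{s^2}\,ds=(v-v')^2\psi(v,v'),
\qquad\psi(v,v'):=\int_0^1\frac{t\,dt}{(tv+(1-t)v')^2}.
\]
The function $\psi$ is positive, $\psi(v,v)=1/(2v^2)$, and $\psi$ and its derivatives
are bounded on $[\underline c/2,\infty)^2$. The $i$-th term of $U_n(\theta)$ is
$w_i[(\xi_i-M)^2/V+\log V]$. Expanding the square around $M_0$, we find that the $i$-th
term of $U_n(\theta)-U_n(\theta_0)$ equals
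\begin{equation}\label{eq:id}
w_i\Big[\frac{(M-M_0)^2}V+(V-V_0)^2\psi(V,V_0)\Big]
+e_i\cdot\Big(-2\,\frac{M-M_0}V,\ \frac1V-\frac1{V_0}\Big).
\end{equation}

\emph{Replacement by the Euler values.} Proposition \ref{prop:dev}, (R1) and (R2) give
\begin{equation}\label{eq:approx}
M-M_0\approx\sqrt h\,(b-b_0),\quad V-V_0\approx c-c_0,\quad
\frac1V\approx\frac1c,\quad\psi(V,V_0)\approx\psi(c,c_0).
\end{equation}
Let $\cR_0$ be the set of deterministic elements of $\cR$ that vanish at $\theta_0$. The
vector multiplying $e_i$ in \eqref{eq:id} is then
\[
\Big(-2\sqrt h\,\frac{b-b_0}c,\ \frac1c-\frac1{c_0}\Big)+\sqrt h\,r,
\]
where both components of $r$ are in $\cR_0$.

Each of the two terms in the bracket of \eqref{eq:id} is a product $yz$, with
$(y,z)=(M-M_0,(M-M_0)/V)$ or $(y,z)=(V-V_0,(V-V_0)\psi(V,V_0))$. Let $y',z'$ be the
approximations of $y,z$ given by \eqref{eq:approx}. All four are in $\cR_0$, and
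$yz-y'z'=(y-y')z+y'(z-z')$. Hence the bracket is
\[
h\,\frac{(b-b_0)^2}c+(c-c_0)^2\psi(c,c_0)+\sqrt h\,\chi,
\]
where $\chi$ is a sum of four products of two elements of $\cR_0$. Consequently
$\chi(\theta_0)=0$ and
\begin{equation}\label{eq:chi}
|\chi(\theta)-\chi(\theta')|\le C\la x\ra^C\,d_h(\theta,\theta')\,
\big(d_h(\theta,\theta_0)+d_h(\theta',\theta_0)\big).
\end{equation}

Write $b-b_0=(\mu-\mu_0)B$ and $c-c_0=(\sigma-\sigma_0)\Gamma$, where
\[
B=\int_0^1\partial_\mu b(\mu_0+t(\mu-\mu_0),x)\,dt,\qquad
\Gamma=\int_0^1\partial_\sigma c(\sigma_0+t(\sigma-\sigma_0),x)\,dt
\]
are regular by A7. Summing over $i$, we obtain \eqref{eq:exp} with $R_n=Q_n+N_n$ and
\begin{align*}
J_{n,1}&=\frac1{T_n}\sum_ih_iw_i\frac{B^2}c,&
S_{n,1}&=\frac1{\sqrt{T_n}}\sum_i\sqrt{h_i}\,\frac Bc\,e_{i,1},&
Q_n&=\sum_i\sqrt{h_i}\,w_i\,\chi,\\
J_{n,2}&=\frac1n\sum_iw_i\,\Gamma^2\psi(c,c_0),&
S_{n,2}&=\frac1{\sqrt n}\sum_i\frac\Gamma{2cc_0}\,e_{i,2},&
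N_n&=\sum_i\sqrt{h_i}\,e_i\cdot r.
\end{align*}

\emph{Points 1 and 2.} Proposition \ref{prop:lim}.1 gives the limits $J_1=\pi(B^2/c)$ and
$J_2=\pi(\Gamma^2\psi(c,c_0))$. They are Lipschitz in $\theta$ and equal $I_1$, $I_2$ at
$\theta_0$. Their positivity follows from A6, since $\pi$ charges open sets. Point 2
follows from Proposition \ref{prop:lim}.3, and from Proposition \ref{prop:lim}.2 with
$v=\theta$ and $A=C/\sqrt n$.

\emph{Points 3 and 4.} Let $u'=u(\theta')$. By $A_{\rm Step}$,
$d_{h_i}(\theta,\theta')\le C|u-u'|/\sqrt n$. Since
$n^{-1}\sum_i\la X_{t_i}\ra^C=O_\PP(1)$, inequality \eqref{eq:chi} yields
\begin{equation}\label{eq:Q}
|Q_n(\theta)-Q_n(\theta')|\le O_\PP(\sqrt{\Delta_n})\,|u-u'|\,(|u|+|u'|).
\end{equation}
Proposition \ref{prop:lim}.2, with $v=u$ and $A=C\sqrt{\Delta_n/n}$, yields
\begin{equation}\label{eq:N}
\E\sup_{|u|\le\varrho}|N_n|\le C\sqrt{\Delta_n}\,\varrho\qquad\text{for all }\varrho>0.
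\end{equation}
Taking $\theta'=\theta_0$ in \eqref{eq:Q} gives $Q_n=o_\PP(1)|u|^2$. Splitting $\Theta$
into $\{|u|\le1\}$ and the shells $\{2^{j-1}<|u|\le2^j\}$, $j\ge1$, we get from
\eqref{eq:N}
\[
\E\sup_\Theta\frac{|N_n|}{1+|u|^2}\le C\sqrt{\Delta_n}\sum_{j\ge0}\frac{2^j}{4^j}
\longrightarrow0 .
\]
This proves point 3.

For point 4, recall that $n\Delta_n\le CT_n$. Taking $\theta'=(\mu_0,\sigma)$ in
\eqref{eq:Q}, so that $|u-u'|=|u_1|\le C\sqrt{T_n}$, we obtain
\[
|Q_n(\mu,\sigma)-Q_n(\mu_0,\sigma)|\le O_\PP(T_n)\big(\sqrt{\Delta_n}+|\sigma-\sigma_0|\big).
\]
Finally $|u|\le C\sqrt n$ on $\Theta$, so \eqref{eq:N} gives
$\sup_\Theta|N_n|=O_\PP(\sqrt{T_n})=o_\PP(T_n)$.
\end{proof}

\subsection{Consistency of the estimator}

\begin{proof}[Proof of Theorem \ref{th:cons}]
On $\Theta$ we have $u_1^2\le CT_n=o(n)$ and $|u|^2\le Cn$. Dividing \eqref{eq:exp} by
$n$ and using points 1--3, we get
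\[
0\ge\frac{U_n(\hat\theta_n)-U_n(\theta_0)}n
=(\hat\sigma_n-\sigma_0)^2J_2(\hat\sigma_n)+o_\PP(1).
\]
The function $(\sigma-\sigma_0)^2J_2(\sigma)$ is continuous on the compact set $\Sigma$
and positive except at $\sigma_0$. Hence $\hat\sigma_n\to\sigma_0$ in probability.

Next, subtract \eqref{eq:exp} at $(\mu_0,\hat\sigma_n)$ from \eqref{eq:exp} at
$\hat\theta_n$. The terms containing $J_{n,2}$ and $S_{n,2}$ cancel. By points 1, 2
and 4 and the consistency of $\hat\sigma_n$,
\[
0\ge\frac{U_n(\hat\mu_n,\hat\sigma_n)-U_n(\mu_0,\hat\sigma_n)}{T_n}
=(\hat\mu_n-\mu_0)^2J_1(\hat\theta_n)+o_\PP(1).
\]
The function $(\mu-\mu_0)^2J_1(\theta)$ is continuous on $\Theta$ and positive where
$\mu\ne\mu_0$. Hence $\hat\mu_n\to\mu_0$ in probability.
\end{proof}

\subsection{Asymptotic normality of the estimator}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Let $\hat u=u(\hat\theta_n)$ and $u^*=I^{-1}S_n(\theta_0)$. By point 2,
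$u^*\to\mathcal N(0,I^{-1})$ in law, so it suffices to show that $\hat u-u^*\to0$ in
probability.

Since $\theta_0$ is interior and $u^*=O_\PP(1)$, with probability tending to one there
is $\theta_n^*\in\Theta$ with $u(\theta^*_n)=u^*$. Otherwise set $\theta^*_n=\theta_0$.
Both $\theta_n^*$ and $\hat\theta_n$ tend to $\theta_0$ in probability. If $\theta_n$ is
either of them and $v=u(\theta_n)$, points 1--3 give
\[
U_n(\theta_n)-U_n(\theta_0)=v^\top Iv-2v^\top Iu^*+o_\PP(1)(1+|v|^2).
\]
As $U_n(\hat\theta_n)\le U_n(\theta^*_n)$, it follows that
\[
(\hat u-u^*)^\top I(\hat u-u^*)\le o_\PP(1)\big(1+|\hat u|^2+|u^*|^2\big)
\le o_\PP(1)\big(1+|\hat u-u^*|^2\big).
\]
By A8 the matrix $I$ is positive definite, and therefore $\hat u-u^*=o_\PP(1)$.
\end{proof}

\appendix
\section{Appendix}

Put $\bar b(\mu,x)=b(\mu,x)-\gamma(x)\int zF(dz)$. Let $\bar X^\theta$ solve
\[
d\bar X^\theta_t=\bar b(\mu,\bar X^\theta_t)\,dt+a(\sigma,\bar X^\theta_t)\,dW_t
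\]
with the same Brownian motion and the same starting point $x$ as $X^\theta$. By pathwise
uniqueness, $X^\theta=\bar X^\theta$ before the first jump time of $\nu$.

\subsection{Proof of Proposition \ref{prop:dev}}\label{A:dev}

For $s\le h\le1$ set
\[
\xi=\frac{X^\theta_h-x}{\sqrt h},\qquad
\bar\xi_s=\frac{\bar X^\theta_s-x}{\sqrt h},\qquad\bar\xi=\bar\xi_h,\qquad
Z=\frac{W_h}{\sqrt h},\qquad L=h^{\beta-1/2}\ge1 .
\]
Let $\Lambda$ be the event that $\nu$ has a jump in $[0,h]$. Then
$\PP(\Lambda)\le\lambda h$, and $\xi=\bar\xi$ outside $\Lambda$. For $j=0,1,2$ let
$g_j(y)=y^j\varphi(y/L)$ and $\cE_j=\E[g_j(\xi)]$. We have
\[
\E[\Phi]=\cE_0,\qquad M=\cE_1/\cE_0,\qquad V=\cE_2/\cE_0-M^2 .
\]

\emph{Step 1: dependence on the parameter.} Let $q\ge2$. For $K$ predictable and
$t\le1$, Kunita's inequality \cite[Theorem 4.4.23]{App}, with A3 and A4, gives
\[
\E\Big|\int_0^t\!\!\int_\R K_sz\,\tilde\nu(ds,dz)\Big|^q\le C\int_0^t\E|K_s|^q\,ds .
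\]
Together with the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma, it
gives the usual bounds $\|X^\theta_s\|_q\le C\la x\ra$ and
$\|\bar X_s^\theta-x\|_q\le C\la x\ra\sqrt h$ for $s\le h$. The coefficients are
Lipschitz in $x$, and Lipschitz in the parameter with a constant of polynomial growth.
So the same inequalities show that $\delta(t)=\E|X^\theta_t-X^{\theta'}_t|^q$ satisfies,
for $t\le h$,
\[
\delta(t)\le C\int_0^t\delta(s)\,ds
+C\la x\ra^C\big(h^q|\mu-\mu'|^q+h^{q/2}|\sigma-\sigma'|^q\big).
\]
The same holds for $\bar X$. By Gronwall's lemma,
\begin{equation}\label{eq:gron}
\|\xi(\theta)-\xi(\theta')\|_q+\|\bar\xi_s(\theta)-\bar\xi_s(\theta')\|_q
\le C\la x\ra^Cd_h(\theta,\theta').
\end{equation}
In particular $\bar\xi_s\in\cR$, uniformly in $s\le h$.

\emph{Step 2: the Euler scheme.} Let $f$ be $a$ or $\sqrt h\,\bar b$. By A7,
$\partial_xf$ is bounded and
$|\partial_xf(\theta,y)-\partial_xf(\theta',y')|\le C(d_h(\theta,\theta')+|y-y'|)$. The
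formula
\[
f(\theta,\bar X^\theta_s)-f(\theta,x)
=\sqrt h\,\bar\xi_s\int_0^1\partial_xf(\theta,x+t\sqrt h\,\bar\xi_s)\,dt
\]
therefore shows that $f(\theta,\bar X^\theta_s)\approx f(\theta,x)$, uniformly in
$s\le h$. By the Minkowski and BDG inequalities, the operations
$h^{-1}\int_0^h\cdot\,ds$ and $h^{-1/2}\int_0^h\cdot\,dW_s$ preserve such relations.
Moreover $\sqrt h\,\bar b\approx\sqrt h\,b$, because $\bar b-b$ does not depend on
$\theta$. Hence
\begin{equation}\label{eq:euler}
\bar\xi=\frac1h\int_0^h\sqrt h\,\bar b(\mu,\bar X^\theta_s)\,ds
+\frac1{\sqrt h}\int_0^ha(\sigma,\bar X^\theta_s)\,dW_s
\ \approx\ \sqrt h\,b(\mu,x)+a(\sigma,x)Z .
\end{equation}

\emph{Step 3: the filter.} The function $\tilde g_j(y)=g_j(y)-y^j$ vanishes on $[-L,L]$.
Fix $l$ with $l(\frac12-\beta)\ge\frac12$, so that $L^{-l}\le\sqrt h$. Then
\[
|\tilde g_j(y)|+|\tilde g_j'(y)|\le Cy^2\,1_{\{|y|\ge L\}}\le C\sqrt h\,|y|^{l+2}.
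\]
Since $\bar\xi\in\cR$, the mean value theorem and H\"older's inequality give
$g_j(\bar\xi)\approx\bar\xi^{\,j}$.

\emph{Step 4: the jumps.} We have $|g_j|\le CL^2$ and $|g_j'|\le CL$. Thus
\[
\cE_j-\E[g_j(\bar\xi)]=\E\big[(g_j(\xi)-g_j(\bar\xi))\,1_\Lambda\big]
\]
is bounded by $CL^2h=Ch^{2\beta}$. By H\"older's inequality and \eqref{eq:gron} with
$q=4$, its increment between $\theta$ and $\theta'$ is at most
\[
CL\,\PP(\Lambda)^{3/4}\la x\ra^Cd_h(\theta,\theta')
\le Ch^{\beta+1/4}\la x\ra^Cd_h(\theta,\theta').
\]
Both exponents of $h$ exceed $\frac12$ because $\beta>\frac14$. So
$\cE_j\approx\E[g_j(\bar\xi)]$.

\emph{Conclusion.} By Steps 2--4 and (R1), $\cE_j\approx\E[(\sqrt h\,b+aZ)^j]$, that is,
\[
\cE_0\approx1,\qquad\cE_1\approx\sqrt h\,b,\qquad\cE_2\approx c+hb^2 .
\]
For $|x|\le h^{-k_0}$, an error $C\sqrt h\la x\ra^C$ is $O(h^{1/4})$ once $k_0$ is small
enough. So we can choose $k_0$ and $h_*$ such that $\cE_0\ge1/2$ on the stated range.
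There $1/\cE_0\approx1$ by (R2), whence $M\approx\sqrt h\,b$ and $V\approx c$. After
decreasing $k_0$ and $h_*$ once more, we also have $V\ge\underline c/2$. \qed

\subsection{Proof of the limit theorems}

Let $Z_i=(W_{t_{i+1}}-W_{t_i})/\sqrt{h_i}$ and $e_i^*=(a_0Z_i,\ c_0(Z_i^2-1))$, and let
$p=1/(1-2\beta)>2$.

\begin{lemma}\label{lem:e}
For every $\alpha\ge0$,
\[
\max_i\|\la X_{t_i}\ra^\alpha e_i\|_p\le C_\alpha,\qquad
\max_i\PP(w_i\ne1)\to0,\qquad
\max_i\|\la X_{t_i}\ra^\alpha(e_i-e_i^*)\|_2\to0 .
\]
\end{lemma}

\begin{proof}
Given $\mathcal F_{t_i}$, the pair $(\xi_i,Z_i)$ has the law of the pair $(\xi,Z)$ of
Section \ref{A:dev}, with $\theta=\theta_0$ and $(h,x)=(h_i,X_{t_i})$. We have
$|g_2(\xi)|\le C\bar\xi^{\,2}+CL^21_\Lambda$, and $L^{2p}h=1$ by the choice of $p$. Hence
$\|g_2(\xi)\|_p\le C\la x\ra^C$. Since $|e_i|\le C(1+|g_2(\xi_i)|+M_0^2+V_0)$, the first
claim follows from the moment bound of Lemma \ref{lem:erg}.

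By \eqref{eq:euler}, the bound $\PP(\Lambda)\le\lambda h$ and
Proposition \ref{prop:dev}, the variables $\xi_i-a_0Z_i$, $M_0$ and $V_0-c_0$ tend to
zero in probability, uniformly in $i$. In particular the $\xi_i$ are tight, as are the
$X_{t_i}$. The thresholds $h_i^{\beta-1/2}$ and $h_i^{-k}$ tend to infinity, which gives
the second claim. It follows that $\la X_{t_i}\ra^\alpha(e_i-e_i^*)\to0$ in probability,
uniformly in $i$. These variables are bounded in $L^p$ with $p>2$, so they tend to zero
in $L^2$, uniformly in $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
1. Note that $\sum_i\rho_i=1$ and $\rho_i\le C/n$. Let $f(x)$ have polynomial growth and
$\pi(f)=0$. By the Markov property and Lemma \ref{lem:erg},
$|\E[f(X_s)f(X_t)]|\le Ce^{-\kappa|t-s|}$. Hence
\begin{equation}\label{eq:lln}
\E\Big(\sum_i\rho_if(X_{t_i})\Big)^2\le\frac C{n^2}\sum_{i,j}e^{-\kappa|t_i-t_j|}
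\le\frac C{n\min_ih_i}\le\frac C{T_n}.
\end{equation}
For regular $f$, this gives the convergence at each $\theta$ without the factors $w_i$.
Inserting them changes the sum by at most $C\max_i\PP(w_i\ne1)^{1/2}\to0$ in $L^1$.
Finally, the sum is Lipschitz in $\theta$ with constant
$C\sum_i\rho_i\la X_{t_i}\ra^C=O_\PP(1)$, and the limit is Lipschitz. As $\Theta$ is
compact, the convergence is uniform.

2. Let $G(v)=\sum_ie_i\cdot g_i(v,X_{t_i})$. The inequalities of Burkholder and
Minkowski, with Lemma \ref{lem:e}, give
\[
\|G(v)-G(v')\|_p\le CA\,|v-v'|\Big(\sum_i\|\la X_{t_i}\ra^\alpha e_i\|_p^2\Big)^{1/2}
\le A'|v-v'|,\qquad A'=C_\alpha A\sqrt n .
\]
For a continuous process with such increments, the chaining inequality
\cite[Corollary 2.2.5]{vdVW} states that
\[
\Big\|\sup_{v,v'\in D}|G(v)-G(v')|\Big\|_p\le C_pA'\int_0^\delta
\mathsf n(\varepsilon)^{1/p}\,d\varepsilon,
\]
where $\delta=\operatorname{diam}D$ and $\mathsf n(\varepsilon)$ is the largest number of
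$\varepsilon$-separated points in $D$. In the plane
$\mathsf n(\varepsilon)\le C(\delta/\varepsilon)^2$. Since $p>2$, the integral is at
most $C\delta$.

3. The $e_i-e_i^*$ are martingale differences. By orthogonality and Lemma \ref{lem:e},
replacing $e_i$ with $e_i^*$ changes the vector by $o(1)$ in $L^2$. We are left with the
sum of the martingale differences
\[
\zeta_i=\Big(\sqrt{h_i/T_n}\,f_1a_0Z_i,\ n^{-1/2}f_2c_0(Z_i^2-1)\Big),
\]
where $Z_i$ is standard Gaussian and independent of $\mathcal F_{t_i}$. Their conditional
covariance matrices are diagonal, since $\E[Z_i(Z_i^2-1)]=0$. By \eqref{eq:lln}, the sum
of these matrices converges in probability to the constant matrix in the statement.
Moreover $\sum_i\E|\zeta_i|^4\le C/n\to0$. Under these two conditions, the martingale
central limit theorem \cite[Corollary 3.1 and the subsequent remarks]{HH} and the
Cram\'er--Wold device give the result.
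\end{proof}

\subsection{Proof of Lemma \ref{lem:erg}}\label{A:erg}

As in \cite{GLM}, take $H(x)=x^q$ with $q\ge2$ even. The generator $\mathcal A$ of $X$
satisfies
\[
\mathcal AH=qx^{q-1}b_0+\binom q2x^{q-2}c_0
+\sum_{j=2}^q\binom qjx^{q-j}\gamma^j\int z^jF(dz)\le-\kappa H+C
\]
for some $\kappa>0$, by A3. It\^o's formula and localization give
$P_tH\le e^{-\kappa t}H+C$, and hence the moment bounds.

A one-dimensional regular diffusion has a positive, jointly continuous transition
density with respect to its speed measure \cite[Section 4.11]{IM}. By A5 and A7 this
applies to $\bar X^{\theta_0}$, whose speed measure has a positive continuous Lebesgue
density. So $\bar X_1^{\theta_0}$ has a Lebesgue density $\bar p(x,y)$ that is positive
and continuous in $(x,y)$. The event that $\nu$ has no jump in $[0,1]$ is independent of
$W$, and therefore
\begin{equation}\label{eq:minor}
P_1(x,dy)\ge e^{-\lambda}\,\bar p(x,y)\,dy .
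\end{equation}

We now use Harris' theorem \cite{HM}. Suppose that a Markov kernel $P$ satisfies
$PH\le\rho H+C$ with $\rho<1$, and that on each sublevel set of $H$ the measures
$P(x,\cdot)$ dominate a common non-zero measure. Then $P$ has a unique invariant
probability $\pi$, $\pi(H)<\infty$, and there is $\rho'<1$ such that
$|P^lf-\pi(f)|\le C\rho'^{\,l}(1+H)$ for all $l\in\mathbb N$ and all $|f|\le1+H$.

By \eqref{eq:minor}, this applies to $P_1$ for every even $q$. Since $\pi P_s$ is also
invariant for $P_1$, the measure $\pi$ is invariant for the whole semigroup. The bound
extends to real times because $P_sH\le H+C$. Finally, $\pi=\pi P_1$ and
\eqref{eq:minor} show that $\pi$ charges every non-empty open set. \qed

\begin{thebibliography}{99}

\bibitem{AG0} C. Amorino and A. Gloter. Contrast function estimation for the drift
parameter of ergodic jump diffusion process. \emph{Scand. J. Stat.} 47 (2020).
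arXiv:1807.08965.

\bibitem{AG} C. Amorino and A. Gloter. Joint estimation for volatility and drift
parameters of ergodic jump diffusion processes via contrast function.
\emph{Stat. Inference Stoch. Process.} 24 (2021). arXiv:1910.11602.

\bibitem{App} D. Applebaum. \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed.
Cambridge University Press, 2009.

\bibitem{FZ} D. Florens-Zmirou. Approximate discrete-time schemes for statistics of
diffusion processes. \emph{Statistics} 20 (1989), 547--557.

\bibitem{GLM} A. Gloter, D. Loukianova and H. Mai. Jump filtering and efficient drift
estimation for L\'evy-driven SDEs. \emph{Ann. Statist.} 46 (2018), 1445--1480.

\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem
for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and
Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its
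Application}. Academic Press, 1980.

\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii. \emph{Statistical Estimation:
Asymptotic Theory}. Springer, 1981.

\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion Processes and their Sample
Paths}. Springer, 1965.

\bibitem{Kessler} M. Kessler. Estimation of an ergodic diffusion from discrete
observations. \emph{Scand. J. Stat.} 24 (1997), 211--229.

\bibitem{Masuda} H. Masuda. Ergodicity and exponential $\beta$-mixing bounds for
multidimensional diffusions with jumps. \emph{Stochastic Process. Appl.} 117 (2007),
35--56.

\bibitem{Merton} R. C. Merton. Option pricing when underlying stock returns are
discontinuous. \emph{J. Financial Econ.} 3 (1976), 125--144.

\bibitem{SY} Y. Shimizu and N. Yoshida. Estimation of parameters for diffusion
processes with jumps from discrete observations. \emph{Stat. Inference Stoch. Process.}
9 (2006), 227--277.

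\bibitem{Sorensen} M. S{\o}rensen. Efficient estimation for ergodic diffusion processes
sampled at high frequency. arXiv:2401.04689.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University
Press, 1998.

\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and
Empirical Processes}. Springer, 1996.

\bibitem{Yoshida} N. Yoshida. Estimation for diffusion processes from discrete
observation. \emph{J. Multivariate Anal.} 41 (1992), 220--242.

\end{thebibliography}

\end{document}
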